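\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Kernels and Equations for Segre-Grassmann Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2014, Daleo, Hauenstein and Oeding proved that the prime ideal of each hypersurface in an infinite family of secant varieties found by Abo and Wan is generated by the determinant of an exterior flattening. The main point is that this determinant is irreducible, which they showed by combining invariant theory, an induction, and computer factorizations. We obtain the irreducibility from a single dimension count. Two independent complements check the dimension of these secant varieties by hand and give a trace formula for the equation of the Abo-Wan hypersurface of degree $6$.
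\end{abstract}

\maketitle

\section{Introduction}

Secant varieties give a geometric setting for the problem of writing a tensor as a short sum of pure tensors. For a variety $X\subset\PP^n$, the \emph{$r$-th secant variety} $\sigma_r(X)$ is the closure of the union of the linear spans of $r$ points of $X$. Its points are said to have \emph{$X$-border rank} at most $r$.

One basic problem is to find the dimension of $\sigma_r(X)$. Sometimes a secant variety that should fill its ambient space, according to a parameter count, is only a hypersurface. Strassen \cite{Strassen} found such examples for triples of square matrices, Ottaviani \cite{Ott07} studied the symmetric analogue, and Abo and Wan \cite{AboWan} the skew-symmetric one. In the last case $X$ is a Segre-Grassmann variety, and the hypersurfaces are $\sigma_{3\ell+2}(\Seg(\PP^2\times\GG(1,4\ell+2)))$ for $\ell\ge1$.

A second problem is to find the ideal of $\sigma_r(X)$. Adapting a construction of Ottaviani \cite{Ott07,Ott09}, Abo and Wan gave a determinant that vanishes on each of these hypersurfaces, and left its irreducibility open. Daleo, Hauenstein and Oeding \cite[Thm.~5.3]{DHO} proved that it generates the ideal. More generally, they showed that the determinant attached to three generic skew-symmetric $s\times s$ matrices is irreducible for all $s\ge5$ \cite[Thm.~6.1]{DHO}. Their proof restricts the degrees of possible factors by invariant theory, treats $5\le s\le18$ by computer, and passes from $s-3$ to $s$ when $s\ge19$. For even $s$, the irreducibility of closely related rank loci was studied by Abuaf and Boralevi \cite{AB} by means of skew-Hamiltonian matrices.

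Our purpose is to give a simpler proof of the theorem of Daleo, Hauenstein and Oeding. A vector in the kernel of the flattening is an $s\times3$ matrix, so up to symmetry there are only three non-zero vectors to consider. We count the linear conditions that each of them imposes on the tensor. The three numbers show that the determinant is non-zero, that its zero set is irreducible, and that the kernel at a general zero is a line, which rules out a repeated factor. Passing to pairs consisting of a matrix and a kernel vector is the classical way to study determinantal varieties (see \cite[Lecture~12]{Harris}). The observation made here is that it suffices for this problem, with no induction, invariant theory or machine computation.

The paper is arranged as follows. Section~\ref{sec:notation} fixes notation. Section~\ref{sec:family} states the main result (Theorem~\ref{thm:main}) and reduces it to Theorem~\ref{thm:irr}, which is proved in Section~\ref{sec:det}. As in \cite{DHO}, the reduction uses Abo and Wan's theorem that the varieties are hypersurfaces, and a reader who accepts that theorem may stop there. Section~\ref{sec:dim} gives a short proof of it, so that Theorem~\ref{thm:main} depends on no result of \cite{AboWan} or \cite{DHO}. Section~\ref{sec:sextic} is independent of the rest and treats the other hypersurface of \cite{DHO}, whose equation was found and verified there by computer.

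\section{Notation and preliminaries}\label{sec:notation}

Let $V=\CC^3$, with basis $\eps_1,\eps_2,\eps_3$, and let $W=\CC^s$. The Segre-Grassmann variety $\Seg(\PP^2\times\GG(k,s-1))\subset\PP(V\otimes\bw{k+1}W)$ consists of the classes of the \emph{pure} tensors $v\otimes(x_0\wedge\dots\wedge x_k)$. Until Section~\ref{sec:sextic} we take $k=1$.

A tensor $T=\sum\eps_i\otimes T_i\in V\otimes\bw2W$ is a triple of skew-symmetric $s\times s$ matrices. Its \emph{exterior flattening} $\varphi_T\colon V\otimes W^*\to V^*\otimes W$ is the symmetric $3s\times3s$ matrix
\[
\varphi_T=\begin{pmatrix}0&T_3&-T_2\\-T_3&0&T_1\\T_2&-T_1&0\end{pmatrix},
\qquad\text{and we put}\qquad D_s(T)=\det\varphi_T .
\]
Up to the numbering of the $T_i$, the polynomial $D_s$ is the one denoted by $\det(P\boxtimes Q)$ in \cite{DHO}. We write a vector in the source of $\varphi_T$ as an $s\times3$ matrix $u=(u_1,u_2,u_3)$. Then
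\begin{equation}\label{eq:kernel}
\varphi_Tu=0\quad\Longleftrightarrow\quad T_iu_j=T_ju_i\ \text{ for all } i,j .
\end{equation}

\subsection{Symmetry}
An element $(g,h)$ of $G=\GL(3)\times\GL(s)$ acts by
\[
T_i\mapsto\sum_jg_{ij}\,hT_jh^t,\qquad u_i\mapsto\sum_jg_{ij}\,(h^t)^{-1}u_j ,
\]
and this action preserves the relation \eqref{eq:kernel}. The projective space of $s\times 3$ matrices splits into three orbits $O_1,O_2,O_3$ according to rank. The orbit $O_k$ is irreducible of dimension $k(s+3-k)-1$.

\section{The Abo-Wan hypersurfaces $\sigma_{3\ell+2}(\Seg(\PP^2\times\GG(1,4\ell+2)))$}\label{sec:family}

Let $s=4\ell+3$, and abbreviate
\[
\Sigma_\ell=\sigma_{3\ell+2}(\Seg(\PP^2\times\GG(1,4\ell+2)))\subset\PP(V\otimes\bw2W).
\]
As a secant variety of an irreducible variety, $\Sigma_\ell$ is irreducible.

\begin{theorem}[{\cite[Thm.~6.3]{AboWan}}; see also Section~\ref{sec:dim}]\label{thm:AW}
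For every $\ell\ge1$, the variety $\Sigma_\ell$ is a hypersurface.
\end{theorem}

If $T$ is pure, then $\varphi_T$ is a Kronecker product of two matrices of rank $2$, and so has rank $4$. For a sum of $3\ell+2$ pure tensors the rank is therefore at most $12\ell+8=3s-1$. Hence $D_s$ vanishes on $\Sigma_\ell$.

\begin{theorem}[{\cite[Thm.~5.3]{DHO}}]\label{thm:main}
For every $\ell\ge1$, the prime ideal of the hypersurface $\Sigma_\ell$ is generated by $D_{4\ell+3}=\det\varphi_T$.
\end{theorem}

\begin{proof}
The ideal of a hypersurface is principal, and its generator divides $D_{4\ell+3}$. By Theorem~\ref{thm:irr} below, $D_{4\ell+3}$ is non-zero and irreducible.
\end{proof}

\section{Determinants of exterior flattenings}\label{sec:det}

\begin{theorem}[{\cite[Thm.~6.1(4)]{DHO}}]\label{thm:irr}
For every $s\ge5$, the polynomial $D_s$ is non-zero and irreducible.
\end{theorem}

\begin{proof}
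Let $N=\dim(V\otimes\bw2W)$, and let $e_1,\dots,e_s$ be the standard basis of $\CC^s$. For one point $[u]$ of each orbit $O_k$ we count the independent linear conditions that \eqref{eq:kernel} imposes on $T$.
\begin{enumerate}
\item For $u=(e_1,0,0)$ the equations are $T_2e_1=T_3e_1=0$. These are $2s-2$ conditions.

\item For $u=(e_1,e_2,0)$ the equations $T_3e_1=T_3e_2=0$ give $2s-3$ conditions on $T_3$. The remaining equation $T_1e_2=T_2e_1$ gives $s$ conditions on $T_1$ and $T_2$. The total is $3s-3$.

\item For $u=(e_1,e_2,e_3)$, let $t_{ijm}$ be the $m$-th entry of $T_ie_j$, where $i,j\le3$. The equations are $t_{ijm}=t_{jim}$. Each $m>3$ contributes three conditions. For $m\le3$ we also have $t_{ijm}=-t_{imj}$, and therefore
\[
t_{ijm}=t_{jim}=-t_{jmi}=-t_{mji}=t_{mij}=t_{imj}=-t_{ijm}.
\]
So the equations with $m\le3$ say exactly that the upper left $3\times3$ corners of $T_1,T_2,T_3$ vanish. The total is $3(s-3)+9=3s$.
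\end{enumerate}
By symmetry, $\Gamma_k=\{(T,[u]) : [u]\in O_k,\ \varphi_Tu=0\}$ is a vector bundle over $O_k$. It is thus irreducible, with the following dimension.
\[
\begin{array}{c|c|c|c}
k&\dim O_k&\text{conditions}&\dim\Gamma_k\\\hline
1&s+1&2s-2&N-(s-3)\\
2&2s+1&3s-3&N-(s-4)\\
3&3s-1&3s&N-1
\end{array}
\]
The zero set of $D_s$ is $Z=Z_1\cup Z_2\cup Z_3$, where $Z_k$ is the closure of the image of $\Gamma_k$ in $V\otimes\bw2W$. The table gives $\dim Z<N$. Hence $D_s\ne0$, and every component of $Z$ has dimension $N-1$.

If $s\ge6$, then $Z_1$ and $Z_2$ are too small to contain a component, so $Z=Z_3$. If $s=5$, the vanishing corners in (3) make $\varphi_T$ map $\langle e_1,e_2,e_3\rangle^{\oplus3}$ into $\langle e_4,e_5\rangle^{\oplus3}$, so that $\dim\ker\varphi_T\ge3$. The non-empty fibers of $\Gamma_3\to Z_3$, being open in $\PP(\ker\varphi_T)$, then have dimension at least $2$. In this case $Z_1$ and $Z_3$ are too small, and $Z=Z_2$. In both cases $Z$ is irreducible, so $D_s=f^n$ for an irreducible polynomial $f$.

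It remains to see that $n=1$. The source and the target of $\Gamma_1\cup\Gamma_2\cup\Gamma_3\to Z$ both have dimension $N-1$, so the fiber $\PP(\ker\varphi_T)$ over a general $T\in Z$ is finite. It is therefore a single point $[u]$, and $u$ has rank at least $2$ because $Z\ne Z_1$. The adjugate of the symmetric matrix $\varphi_T$ is then $c\,uu^t$ with $c\ne0$. Thus the derivative of $D_s$ at $T$ in a direction $S=(S_1,S_2,S_3)$ is
\[
c\,u^t\varphi_Su=2c\,(u_2^tS_1u_3+u_3^tS_2u_1+u_1^tS_3u_2).
\]
Two of the $u_i$ are linearly independent, so this is non-zero for suitable skew-symmetric matrices $S_i$. Since the derivative of $f^n$ vanishes on $Z$ when $n>1$, we have $n=1$.
\end{proof}

The smaller sizes play no role in Theorem~\ref{thm:main}. We include them in order to recover all of \cite[Thm.~6.1]{DHO}.

\begin{prop}
We have $D_1=D_2=0$. The polynomial $D_3$ is the cube of a cubic, and $D_4$ is the square of a sextic.
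\end{prop}

\begin{proof}
For $s\le2$ every tensor is zero or pure, so $\varphi_T$ is singular. In general $(g,h)\in G$ multiplies $D_s$ by $(\det g)^s(\det h)^6$, since it replaces $\varphi_T$ by $(\det g)L\varphi_TL^t$ with $L=(g^t)^{-1}\otimes h$.

For $s=3$, let $\delta$ be the determinant of $T\in\CC^3\otimes\bw2\CC^3$ viewed as a $3\times3$ matrix. The first factor of $G$ is transitive on $\{\delta\ne0\}$ and fixes $D_3/\delta^3$, so this ratio is constant.

For $s=4$, let $\delta$ be the discriminant of the conic $\operatorname{Pf}(\sum\xi_iT_i)=0$. It is a sextic, and $(g,h)$ multiplies it by $(\det g)^2(\det h)^3$. If $\delta(T)\neq0$, we may move three points of the conic to the coordinate points. The $T_i$ then have rank $2$ and pairwise complementary images. All triples of pairwise complementary planes in $\CC^4$ are equivalent, so $G$ is transitive on $\{\delta\ne0\}$ and $D_4/\delta^2$ is constant.

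Neither constant is zero. For $s=3$ take the cross products $T_ix=e_i\times x$. Then \eqref{eq:kernel} gives $u_j=\lambda_je_j$ with $\lambda_i+\lambda_j=0$ for $i\ne j$, so $u=0$. For $s=4$ let the $T_i$ be left multiplication by the quaternions $\mathbf i,\mathbf j,\mathbf k$. Then \eqref{eq:kernel} gives $u_2=-\mathbf ku_1$, $u_3=\mathbf ju_1$ and $-u_1=\mathbf ju_3=\mathbf ku_2=u_1$, so again $u=0$.
\end{proof}

\section{Computing the dimension with Terracini's lemma}\label{sec:dim}

Like the original proof of Theorem~\ref{thm:AW}, the proof below bounds a span of tangent spaces by induction.

A linear form $S$ on $V\otimes\bw2W$ is a family of alternating forms $S_v$ on $W$ depending linearly on $v\in V$. Up to scale, a pure tensor is a pair $(v,P)$, where $0\ne v\in V$ and $P\subset W$ is a $2$-dimensional subspace. The form $S$ annihilates the tangent space to the cone of pure tensors at $(v,P)$ exactly when
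\[
S_v(P,W)=0\qquad\text{and}\qquad S_{v'}(P,P)=0\ \text{ for all }v'\in V.
\]
In this case we call $S$ \emph{tangent} at $(v,P)$. For $\dim W=4\ell+3$, call a list of $3\ell+2$ pairs $(v_i,P_i)$ \emph{good} if
\begin{enumerate}
\item[(a)] the forms tangent at all the pairs make up a space of dimension at most $1$, and
\item[(b)] the linear maps $h\colon W\to V$ with $h(P_i)\subset\CC v_i$ for all $i$ are the multiples of a single map of rank at least $2$.
\end{enumerate}
In (b) there are $12\ell+8$ linear equations in $12\ell+9$ unknowns, so $1$ is the least possible dimension of the solution space. Goodness is therefore an open condition.

\begin{proof}[Proof of Theorem~\ref{thm:AW}]
The non-zero polynomial $D_{4\ell+3}$ vanishes on $\Sigma_\ell$, so the codimension is at least $1$. Condition (a) says that the differential of the map adding $3\ell+2$ pure tensors has image of codimension at most $1$, which gives the opposite bound (the easy half of Terracini's lemma). So it suffices to find a good list for every $\ell\ge1$.

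\smallskip
\emph{The case $\ell=1$.} Choose $v_1,\dots,v_5\in V$ with any three independent, and a basis $a,b$ of $\CC^2$. In $W=(V\otimes\CC^2)\oplus\CC z$ take
\[
P_i=v_i\otimes\CC^2\ \ (i\le3),\qquad P_4=\langle v_4\otimes a,\ z\rangle,\qquad P_5=\langle v_5\otimes b,\ z+v_1\otimes a\rangle .
\]
For $h$ as in (b), each of the maps $v\mapsto h(v\otimes a)$ and $v\mapsto h(v\otimes b)$ has four of the $v_i$ as eigenvectors, and so is a scalar. The independence of $v_1,v_4,v_5$ forces $h(z)$ and the first scalar to vanish. This proves (b).

Let $S$ be tangent at the five pairs. For $p,q\in\{a,b\}$ put $\tau(v,x,y)=S_v(x\otimes p,y\otimes q)$. In the basis $v_1,v_2,v_3$, the entry $\tau_{ijk}$ vanishes when two indices agree. Each of the identities $\tau(v,v,\cdot)=0$ and $\tau(v,\cdot,v)=0$ holds for $v=v_4$ or for $v=v_5$, and these vectors have no zero coordinate. Hence $\tau_{ijk}=-\tau_{jik}=-\tau_{kji}$. Thus $\tau=\beta_{pq}\det$ for scalars $\beta_{pq}$, and $\beta_{ab}=\beta_{ba}$ because $S_v$ is alternating. Since $v_1\otimes a\in P_4+P_5$, tangency gives
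\[
S_{v_5}(v_1\otimes a,v_4\otimes a)=S_{v_4}(v_1\otimes a,v_5\otimes b)=0 ,
\]
so $\beta_{aa}=\beta_{ab}=0$. Suppose that $\beta_{bb}=0$ as well. Then $S$ vanishes on $V\otimes\CC^2$. For $x\in P_i$ with $i\le3$, the linear form $v\mapsto S_v(z,x)$ vanishes at $v_i,v_4,v_5$, so $S=0$. This proves (a).

\smallskip
\emph{From $\ell-1$ to $\ell$.} Let $(v_i,P_i)$ be a general list in $W'=\CC^{4\ell-1}$, and let $v_i^{-1}$ be obtained by inverting the three coordinates of $v_i$ in the basis $\eps_1,\eps_2,\eps_3$. By induction and openness, both $(v_i,P_i)$ and $(v_i^{-1},P_i)$ are good. Let $h_0$ span the space in (b) for the second list, and choose a $2$-dimensional subspace $Q\subset W'$ on which $h_0$ is injective. Take three copies $Q^{(1)},Q^{(2)},Q^{(3)}$ of $Q$, indexed modulo $3$, and set
\[
W=\bigl(W'\oplus Q^{(1)}\oplus Q^{(2)}\oplus Q^{(3)}\bigr)\big/\{q-q^{(1)}-q^{(2)}-q^{(3)} : q\in Q\}.
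\]
This space contains $W'$ and has dimension $4\ell+3$. Add the three pairs $(\eps_j,Q^{(j)})$ to the list $(v_i,P_i)$. Condition (b) persists, because each admissible map $h$ on $W'$ has exactly one admissible extension: $h(q^{(j)})$ is the component of $h(q)$ along $\eps_j$.

For (a), it suffices to show that a form $S$ which is tangent at all the pairs and restricts to zero on $W'$ is zero. For $x\in W'$ and $q\in Q$ we have $S_{\eps_j}(x,q)=S_{\eps_j}(x,q^{(j)})=0$. So we may define a bilinear map $B\colon W'\times Q\to V$ with coordinates
\begin{equation}\label{eq:B}
B_j(x,q)=S_{\eps_j}(x,q^{(j+1)})=-S_{\eps_j}(x,q^{(j-1)}).
\end{equation}
If $x\in P_i$ and $v_i=(c_1,c_2,c_3)$, the equations $S_{v_i}(x,q^{(k)})=0$ read $c_1B_1=c_2B_2=c_3B_3$. That is, $B(P_i,q)\subset\CC v_i^{-1}$. Hence $B(x,q)=\lambda(q)h_0(x)$ for a linear form $\lambda$ on $Q$.

For $p,q\in Q$, expanding the first argument in the two expressions \eqref{eq:B} gives
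\begin{equation}\label{eq:sym}
B_j(p,q)=S_{\eps_j}(p^{(j-1)},q^{(j+1)})=B_j(q,p).
\end{equation}
So $\lambda(q)h_0(p)=\lambda(p)h_0(q)$, and the injectivity of $h_0$ on $Q$ forces $\lambda=0$. Now \eqref{eq:B} gives $S_{\eps_j}(W',W)=0$. By \eqref{eq:sym}, $S_{\eps_j}$ also vanishes on $Q^{(j-1)}\times Q^{(j+1)}$, the only remaining block that tangency allows. Thus $S=0$.
\end{proof}

\section{Traces and the invariant of degree 6}\label{sec:sextic}

Now let $W=\CC^6$, with basis $w_1,\dots,w_6$, and write $T=\sum\eps_i\otimes\alpha_i\in V\otimes\bw3W$. We start from the same fact as \cite{DHO}.

\begin{prop}[{\cite[Thm.~5.3 and Section~6]{AboWan}}]\label{prop:AW}
The variety $\Sigma=\sigma_5(\Seg(\PP^2\times\GG(2,5)))$ has codimension $1$ in $\PP^{59}$.
\end{prop}

Let square brackets denote the coefficient of $w_1\wedge\dots\wedge w_6$ in a wedge product, and let $\omega(\alpha,\beta)=[\alpha\,\beta]$ be the resulting skew-symmetric form on $\bw3W$. Define $M(\alpha,\beta)\in\operatorname{End}(W)$, bilinear in $\alpha,\beta\in\bw3W$, by
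\[
M(\alpha,b_1\wedge b_2\wedge b_3)\,x=[\alpha\,x\,b_2b_3]\,b_1+[\alpha\,x\,b_3b_1]\,b_2+[\alpha\,x\,b_1b_2]\,b_3 .
\]
If $\alpha$ and $\beta$ represent complementary $3$-dimensional subspaces $A$ and $B$, then $M(\alpha,\beta)$ is $\omega(\alpha,\beta)$ times the projection onto $B$ along $A$. By continuity and bilinearity it follows that
\[
\mu(\alpha,\beta)=M(\alpha,\beta)-\tfrac12\omega(\alpha,\beta)I
\]
is always traceless and symmetric in $\alpha,\beta$. Up to scale, $\mu$ is the polarization of Hitchin's endomorphism \cite{Hitchin}. Put $\mu_{ij}=\mu(\alpha_i,\alpha_j)$ and $\{X,Y\}=XY+YX$, and define the $\SL(V)$-invariant sextic
\begin{align}
\Phi(T)&=\tfrac16\sum_{\pi,\rho\in\mathfrak S_3}\sgn(\pi\rho)\,\tr\bigl(\mu_{\pi(1)\rho(1)}\,\mu_{\pi(2)\rho(2)}\,\mu_{\pi(3)\rho(3)}\bigr)\notag\\
&=\tr\bigl(\tfrac12\mu_{11}\{\mu_{22},\mu_{33}\}+\mu_{23}\{\mu_{12},\mu_{13}\}-\mu_{11}\mu_{23}^2-\mu_{22}\mu_{13}^2-\mu_{33}\mu_{12}^2\bigr).\label{eq:Phi}
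\end{align}

The sextic $F$ constructed in \cite[Section~4]{DHO} with a Young symmetrizer is the following. For a $6$-linear form $H(a,b,c,d,e,f)$ on $\bw3W$, let $\langle H\rangle$ be the signed sum of its values as $(a,b,d)$ and $(c,e,f)$ run independently over the permutations of $(\alpha_1,\alpha_2,\alpha_3)$. Then $F=\langle H_0\rangle$, where the value of $H_0$ at $a=a_1\wedge a_2\wedge a_3,\dots,f=f_1\wedge f_2\wedge f_3$ is obtained from
\[
[a_1a_2a_3b_3c_2c_3]\,[b_1b_2d_2d_3e_2e_3]\,[c_1d_1e_1f_1f_2f_3]
\]
by alternating over the three vectors of each letter.

\begin{theorem}[{cf.\ \cite[Thm.~4.1]{DHO}}]
The prime ideal of $\Sigma$ is generated by $\Phi$, and $F$ is a non-zero scalar multiple of $\Phi$.
\end{theorem}

\begin{proof}
To see that $\Phi\ne0$, take $\alpha_i=w_i\wedge w_4\wedge w_5+w_j\wedge w_k\wedge w_6$, where $(i,j,k)$ is a cyclic shift of $(1,2,3)$. Then $\mu_{ii}$ is diagonal, with $-1$ in positions $i,4,5$ and $1$ elsewhere, and $\mu_{ij}=-E_{ij}-E_{ji}$ for $i\ne j$, in terms of matrix units. So \eqref{eq:Phi} equals $-4-2-2-2-2=-12$.

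Suppose next that $\alpha_1$ is decomposable and represents the subspace $A$. Then $\mu_{11}=0$. For any $\beta$, the map $M(\beta,\alpha_1)$ has image in $A$, and $M(\alpha_1,\beta)$ kills $A$. Their composite is zero, which says that $\mu(\alpha_1,\beta)^2=\frac14\omega(\alpha_1,\beta)^2I$. Hence $\mu_{12}^2$, $\mu_{13}^2$ and $\{\mu_{12},\mu_{13}\}$ are scalar, and \eqref{eq:Phi} vanishes because the $\mu_{ij}$ are traceless.

Since $\Phi$ is homogeneous quadratic in $\alpha_1$ and $\SL(V)$-invariant, it follows that $\Phi(T+tx)$ has degree at most $1$ in $t$ for every $T$ and every pure tensor $x$. We now use the standard polarization argument (see \cite{LM}). For pure $x_1,\dots,x_5$, the form $\Phi(\sum t_ix_i)$ has degree $6$, but degree at most $1$ in each of its five variables, so it is zero. Thus $\Phi$ vanishes on $\Sigma$. A form of degree at most $5$ vanishing on $\Sigma$ is zero, since its full polarization vanishes on pure tensors, and these span. By Proposition~\ref{prop:AW}, $\Phi$ generates the ideal.

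Finally we compare $F$ with $\Phi$. Write $L\cdot\beta$ for the action of $L\in\operatorname{End}(W)$ on $\bw3W$ as a derivation, so that $\omega(\alpha,L\cdot\beta)=\tr(LM(\alpha,\beta))$. Put $X=M(a,c)$ and $Y=M(d,e)$. Up to a non-zero constant, alternating over $a$ and $c$ leaves $[b_1b_2d_2d_3e_2e_3]\,[(Xb_3)\,d_1e_1f]$. To alternate over $d$, we use Cramer's relation among seven vectors:
\[
\sum_{\text{cyclic in }d}[b_1b_2d_2d_3e_2e_3]\,d_1=[d\,b_2e_2e_3]\,b_1-[d\,b_1e_2e_3]\,b_2+[d\,b_1b_2e_3]\,e_2-[d\,b_1b_2e_2]\,e_3 .
\]
After alternating over $b$ and $e$, the first two and the last two terms give non-zero multiples of
\[
H_1=\omega\bigl(f,\,X\cdot(Y\cdot b)-(XY)\cdot b\bigr)\qquad\text{and}\qquad H_2=\tr\bigl(XM(d,b)M(f,e)\bigr),
\]
respectively. Only the parts of $M(d,b)$ and $M(f,e)$ that are skew in their arguments contribute to $\langle H_2\rangle$. So $\langle H_2\rangle$ is a multiple of the determinant of the skew-symmetric $3\times3$ matrix $(\omega(\alpha_i,\alpha_j))$, and vanishes. Since traceless endomorphisms are skew-adjoint for $\omega$,
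\[
H_1=-\omega\bigl(M(c,a)\cdot f,\ M(d,e)\cdot b\bigr)-\tr\bigl(M(a,c)M(d,e)M(f,b)\bigr).
\]
The exchange $a\leftrightarrow e$, $b\leftrightarrow f$, $c\leftrightarrow d$ preserves $\langle\ \rangle$ and changes the sign of the first term. In the second term substitute $M=\mu+\frac12\omega I$. The terms with two factors $\omega$ have trace zero, and the sum of those with one or three changes sign under the same exchange. What remains is $\langle H_1\rangle=-\langle\tr(\mu(a,c)\mu(d,e)\mu(b,f))\rangle=6\Phi$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AboWan}
H.~Abo and J.~Wan, \emph{On Waring's problem for systems of skew-symmetric forms}, Linear Algebra Appl. \textbf{439} (2013), 2330--2349. Statement numbers are as quoted in \cite{DHO}.

\bibitem{AB}
R.~Abuaf and A.~Boralevi, \emph{Orthogonal bundles and skew-Hamiltonian matrices}, arXiv:1312.0963.

\bibitem{DHO}
N.~S.~Daleo, J.~D.~Hauenstein and L.~Oeding, \emph{Computations and equations for Segre-Grassmann hypersurfaces}, Port. Math. \textbf{73} (2016), no.~1, 71--90. Statement numbers refer to arXiv:1408.2105.

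\bibitem{Harris}
J.~Harris, \emph{Algebraic geometry: a first course}, Graduate Texts in Mathematics, vol.~133, Springer, 1992.

\bibitem{Hitchin}
N.~Hitchin, \emph{The geometry of three-forms in six dimensions}, J. Differential Geom. \textbf{55} (2000), 547--576.

\bibitem{LM}
J.~M.~Landsberg and L.~Manivel, \emph{On the ideals of secant varieties of Segre varieties}, Found. Comput. Math. \textbf{4} (2004), 397--422.

\bibitem{Ott07}
G.~Ottaviani, \emph{Symplectic bundles on the plane, secant varieties and L\"uroth quartics revisited}, arXiv:math/0702151.

\bibitem{Ott09}
G.~Ottaviani, \emph{An invariant regarding Waring's problem for cubic polynomials}, Nagoya Math. J. \textbf{193} (2009), 95--110.

\bibitem{Strassen}
V.~Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. \textbf{52/53} (1983), 645--685.

\end{thebibliography}

\end{document}
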